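\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{Almost no toric manifold is a quasitoric manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57S12, Secondary 14M25, 52B05, 05A16}
\keywords{fan, toric manifold, quasitoric manifold, asymptotic enumeration, cohomology ring}

\begin{abstract}
We count the toric manifolds of a fixed complex dimension $n\geq 4$ whose fans have $m$ rays,
up to the combinatorial type of the orbit space and up to the mod $2$ cohomology ring.
Both numbers are $2^{\Theta(m^{(n-1)/2})}$ for odd $n$,
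and at least $2^{\Omega(m^{n/2-1+2/n})}$ for even $n$.
Quasitoric manifolds account for only $2^{O(m\log m)}$ of these orbit spaces and rings.
Hence, in every dimension $n\geq 4$, their proportion tends to zero faster than exponentially.
\end{abstract}

\maketitle

\section{Introduction}

A {\it toric manifold} $X$ of complex dimension $n$ is the toric variety
of a non-singular complete fan $\Delta$ in $\R^n$.
The sets of rays which span cones of $\Delta$ form a simplicial $(n-1)$-sphere,
the {\it underlying complex} of $X$.
It is dual to the face poset of the orbit space $X/(S^1)^n$.
If $\Delta$ has $m$ rays, then the second Betti number of $X$ is $m-n$.
A {\it quasitoric manifold} is a closed $2n$-manifold with a locally standard action of $(S^1)^n$
whose orbit space is a simple polytope \cite{DJ}.
Projective toric manifolds are quasitoric, and so are all toric manifolds with $n\leq 3$.
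Suyama \cite{S} found toric manifolds which are not quasitoric in every dimension $n\geq 4$.

This leaves the question of how much of toric geometry the quasitoric model captures:
are Suyama's examples the exception or the rule?
We show that they are the rule, even if the torus action is forgotten.

Consider all toric manifolds $X$ of complex dimension $n$ whose fans have $m$ rays.
Let $t_n(m)$ be the number of their underlying complexes,
and let $r_n(m)$ be the number of their graded rings $H^*(X;\F)$, both up to isomorphism.
These numbers are finite. Put
\begin{equation*}
e(n)=\begin{cases}
\dfrac{n-1}{2} & \text{if $n$ is odd},\\[2mm]
\dfrac{n}{2}-1+\dfrac{2}{n} & \text{if $n$ is even}.
\end{cases}
\end{equation*}
Thus $e(4)=3/2$, $e(5)=2$, $e(6)=7/3$ and $e(7)=3$.
Throughout the paper, $c$ and $C$ are positive constants which depend only on $n$
and may change from one occurrence to the next.

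\begin{theorem}\label{main}
Let $n\geq 4$. For all sufficiently large $m$,
\begin{equation*}
2^{\,c\,m^{e(n)}}\leq t_n(m)\leq 2^{\,C\,m^{\lfloor n/2\rfloor}}
\qquad\text{and}\qquad
2^{\,c\,m^{e(n)}}\leq r_n(m)\leq 2^{\,C\,m^{\lfloor n/2\rfloor}}.
\end{equation*}
In particular, $\log t_n(m)$ and $\log r_n(m)$ have exact order $m^{(n-1)/2}$ when $n$ is odd.

Among the $t_n(m)$ complexes, the proportion which are dual to simple polytopes is at most $2^{-c\,m^{e(n)}}$.
Among the $r_n(m)$ rings, the proportion which are cohomology rings of quasitoric manifolds
is also at most $2^{-c\,m^{e(n)}}$.
\end{theorem}

A typical toric manifold is moreover far from being quasitoric.
By a {\it blow-up} we always mean the blow-up of a toric manifold along an orbit closure,
and a {\it blow-down} is the inverse operation.

\begin{theorem}\label{far}
Let $n\geq 4$ and let $m$ be sufficiently large.
For all but a proportion $2^{-c\,m^{e(n)}}$ of the $t_n(m)$ complexes,
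every toric manifold $X$ with that underlying complex has the following properties.
\begin{enumerate}
\item At least $c\,m^{e(n)}/\log m$ blow-ups and blow-downs are needed
to turn $X$ into a toric manifold which is quasitoric, and hence to turn it into a projective one.
\item If $n\geq 6$, then $X$ is not homotopy equivalent to any quasitoric manifold.
\end{enumerate}
\end{theorem}

Two sources of toric manifolds which are not quasitoric appear in the literature.
Suyama starts from a singular fan over the Barnette sphere and subdivides it.
Stellar subdivisions of a fixed fan give at most $m^{Cm}$ complexes with $m$ vertices,
which does not exceed the known bound for the number of polytopes.
The second source is Bier spheres.
They underlie non-singular complete fans \cite{LTZ},
most of them are not polytopal \cite[\S 5.6]{M},
and Ferents and Limonchenko \cite{FL} recently gave explicit non-polytopal ones.
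However, a Bier sphere has $m\leq 2n+2$ vertices, so there are only finitely many in each dimension.

The idea of comparing a class of spheres with the Goodman--Pollack bound \cite{GP}
on the number of polytopes is due to Kalai \cite{K}.
For complete simplicial fans with no smoothness condition,
a lower bound with the exponent $e(n)$ is known.
It comes from Kalai's spheres for odd $n$,
and from a construction of Nevo, Santos and Wilson for even $n$; see \cite{NSW} for both.
These bounds do not carry over to toric manifolds.
Non-singularity restricts the underlying complex severely,
and it already excludes essentially all cyclic polytopes \cite{GKS}.
One cannot simply resolve the singularities either,
because the fans have far more than $m$ cones and only $O(m)$ new rays may be added.

Our fans are non-singular from the start.
We cut a product of polygons by hyperplanes whose normal vectors have coordinates $0,\pm1$
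at every vertex that is cut off, and this creates many independent smooth flips.
For even $n$ we borrow from \cite{NSW} the idea of dividing the product into blocks
and spending one new ray on each block.
To pass from complexes to cohomology rings,
we show that after $O(m)$ blow-ups along curves,
the cohomology ring of any toric manifold determines the original complex up to $m^{Cm}$ choices.
The upper bound follows the approach of Dey \cite{D}.
For odd $n$ it uses Adiprasito's inequality \cite{A} for embedded complexes;
nothing else in the paper depends on that inequality.
For even $n$ our two bounds do not match, and we do not determine the true order.

Section 2 constructs the fans.
Section 3 deals with cohomology rings, and Section 4 with upper bounds.
Theorems \ref{main} and \ref{far} are deduced in Section 5.
For standard facts on toric and quasitoric manifolds we refer to \cite{BP, CLS}.

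\section{Fans with many flips}

We identify a ray of a fan with its primitive generator.
Let $\Delta$ be a non-singular complete fan of dimension $n$.
A {\it flip pair} of $\Delta$ is a pair $(A,B)$ of disjoint sets of rays such that
\begin{equation}\label{relation}
|A|\geq 2,\qquad |B|\geq 2,\qquad |A|+|B|=n+1,\qquad \sum_{a\in A}a=\sum_{b\in B}b,
\end{equation}
and such that $(A\cup B)\setminus\{a\}$ spans a cone of $\Delta$ for every $a\in A$.
We call these $|A|$ maximal cones the {\it cones of the pair}.
Flip pairs are {\it independent} if no two of them have such a cone in common.

The next lemma is the usual flip along a circuit.

\begin{lemma}\label{flip}
If $\Delta$ has $f$ independent flip pairs,
then there are at least $2^f$ non-singular complete fans with the same rays as $\Delta$.
\end{lemma}

\begin{proof}
Let $(A,B)$ be a flip pair and let $\Gamma=\cone(A\cup B)$.
Up to scaling, \eqref{relation} is the only linear relation on $A\cup B$.
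So in an expression $\sum_{u\in A\cup B}\mu_u u$ of a point of $\Gamma$,
the only freedom is to add a number to all $\mu_a$ and to subtract it from all $\mu_b$.
Hence the point has exactly one non-negative expression with $\min_{a\in A}\mu_a=0$,
and exactly one with $\min_{b\in B}\mu_b=0$.
It lies on the boundary of $\Gamma$ if and only if both minima vanish in the same expression.

Thus the cones of the pair triangulate $\Gamma$,
the cones spanned by the sets $(A\cup B)\setminus\{b\}$ with $b\in B$ also triangulate $\Gamma$,
and the two triangulations agree on the boundary.
Replacing the first by the second gives a complete fan.
It has the same rays because $|B|\geq 2$.
It is non-singular because \eqref{relation} expresses $b$ as an integral combination of the other vectors.

This operation changes no other maximal cone.
So it can be applied to any subset of the $f$ pairs, and different subsets give different fans.
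\end{proof}

A simple rational polytope is {\it Delzant}
if the primitive inward normals of the facets at each vertex form a basis of the lattice.
Its normal fan is then non-singular and complete.
Fix integers $k\geq 2$, $L\geq 1$ and $M\geq k$.

{\it The polygon $Q$.}
Cutting corners of a square repeatedly, we get a Delzant polygon $Q_0$ with $2L+2$ sides.
Choose pairwise disjoint sides $E_1,\dots,E_L$.
Let $d_\alpha$ be the primitive inward normal of $E_\alpha$,
and let $h_\alpha$ be the affine function with linear part $d_\alpha$ which vanishes on $E_\alpha$.
After dilating $Q_0$, we may assume that the sets
\begin{equation*}
N_\alpha=\{y\in Q_0\mid h_\alpha(y)\leq M+1\}
\end{equation*}
are pairwise disjoint,
that the only vertices of $Q_0$ in $N_\alpha$ are the endpoints of $E_\alpha$,
and that $E_\alpha$ has lattice length greater than $\binom{M+1}{2}$.

Choose an endpoint of $E_\alpha$.
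Let $b_\alpha$ be the primitive inward normal of the other side through this endpoint,
and let $g_\alpha$ be the affine function with linear part $b_\alpha$ which vanishes on that side.
In the coordinates $(h_\alpha,g_\alpha)$, put
\begin{equation*}
v_{\alpha,j}=\left(j,\ \binom{M+1-j}{2}\right)\qquad(0\leq j\leq M).
\end{equation*}
These points form a convex broken line in $N_\alpha$ joining the two sides.
We cut off the corner along this line, for every $\alpha$, and call the resulting polygon $Q$.
It has $LM+2L+2$ sides. Put
\begin{equation*}
a_{\alpha,j}=b_\alpha+(M+1-j)\,d_\alpha\qquad(1\leq j\leq M+1).
\end{equation*}
The normals at $v_{\alpha,0}$ are $d_\alpha$ and $a_{\alpha,1}$.
For $1\leq j\leq M$, the normals at $v_{\alpha,j}$ are $a_{\alpha,j}$ and $a_{\alpha,j+1}$, and
\begin{equation}\label{difference}
d_\alpha=a_{\alpha,j}-a_{\alpha,j+1}.
\end{equation}
So $Q$ is Delzant.
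The vertices of $Q$ in $N_\alpha$ are the $v_{\alpha,j}$ and the other endpoint of $E_\alpha$.
Hence we have:
\begin{itemize}
\item[$(*)$] At each vertex of $Q$ in $N_\alpha$, the value of $h_\alpha$ is an integer,
and $d_\alpha$ is a combination of the two normals with coefficients in $\{0,1,-1\}$.
\end{itemize}

{\it The polytope $P$.}
For $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_k)\in\{1,\dots,L\}^k$, define
\begin{equation*}
H_{\boldsymbol\alpha}(y_1,\dots,y_k)=\sum_{i=1}^k h_{\alpha_i}(y_i),\qquad
s_{\boldsymbol\alpha}=(d_{\alpha_1},\dots,d_{\alpha_k})\in\Z^{2k}.
\end{equation*}
The vector $s_{\boldsymbol\alpha}$ is the linear part of $H_{\boldsymbol\alpha}$. Let
\begin{equation*}
P=\left\{y\in Q^k \;\middle|\; H_{\boldsymbol\alpha}(y)\geq M+\tfrac12\ \text{ for all }\boldsymbol\alpha\right\}.
\end{equation*}

\begin{lemma}\label{delzant}
$P$ is a Delzant polytope of dimension $2k$ with at most $k(LM+2L+2)+L^k$ facets.
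\end{lemma}

\begin{proof}
The closed cap $\{y\in Q^k\mid H_{\boldsymbol\alpha}(y)\leq M+\frac12\}$
lies in $N_{\alpha_1}\times\dots\times N_{\alpha_k}$.
So the caps are pairwise disjoint proper subsets of the connected set $Q^k$,
and $P$ has dimension $2k$.
By $(*)$, no vertex of $Q^k$ lies on a hyperplane $H_{\boldsymbol\alpha}=M+\frac12$.
Therefore a vertex of $P$ is either a vertex of the Delzant polytope $Q^k$ outside all caps,
or a point where an edge of $Q^k$ crosses exactly one of these hyperplanes.

In the second case, let $w$ be the endpoint of the edge in the corresponding cap.
Let $u_1,\dots,u_{2k}$ be the normals of $Q^k$ at $w$,
where $u_1$ belongs to the facet which does not contain the edge.
By $(*)$, the coordinates of $s_{\boldsymbol\alpha}$ in this basis lie in $\{0,1,-1\}$.
Since $H_{\boldsymbol\alpha}$ increases along the edge, the coefficient of $u_1$ is $1$.
The normals at the new vertex are $s_{\boldsymbol\alpha},u_2,\dots,u_{2k}$, and so they form a basis.
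The bound on the number of facets is clear.
\end{proof}

\begin{lemma}\label{pairs}
For $n=2k$ and for $n=2k-1$, there is a non-singular complete fan of dimension $n$
with at most $k(LM+2L+2)+L^k$ rays and with $L^k\binom{M-1}{k-1}$ independent flip pairs.
\end{lemma}

\begin{proof}
Let $\Delta$ be the normal fan of $P$.
Take $\boldsymbol\alpha\in\{1,\dots,L\}^k$ and positive integers $j_1,\dots,j_k$ with sum $M$.
There are $L^k\binom{M-1}{k-1}$ such choices.
Consider the vertex
\begin{equation*}
w=(v_{\alpha_1,j_1},\dots,v_{\alpha_k,j_k})
\end{equation*}
of $Q^k$, at which $H_{\boldsymbol\alpha}=M$.
Let $a_i$ and $a_i'$ be the vectors $a_{\alpha_i,j_i}$ and $a_{\alpha_i,j_i+1}$,
placed in the $i$th summand of $(\Z^2)^k$.
By \eqref{difference},
\begin{equation}\label{circuit}
a_1+\dots+a_k=a_1'+\dots+a_k'+s_{\boldsymbol\alpha}.
\end{equation}
Put $A=\{a_1,\dots,a_k\}$ and $B=\{a_1',\dots,a_k',s_{\boldsymbol\alpha}\}$.

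Since $k\geq2$, we have $j_i<M$.
Moving the $i$th coordinate of $w$ to $v_{\alpha_i,j_i+1}$ gives an edge of $Q^k$
along which $H_{\boldsymbol\alpha}$ rises from $M$ to $M+1$.
Its midpoint is a vertex of $P$ with normals $(A\cup B)\setminus\{a_i\}$.
Hence $(A,B)$ is a flip pair of $\Delta$.
Such a vertex of $P$ determines $\boldsymbol\alpha$, the edge, and the endpoint $w$.
So the pairs are independent. This settles the case $n=2k$.

For $n=2k-1$, we use the same construction with the parameters $(L,M)$ replaced by $(1,M')$,
where $M'$ is any integer with $M'\geq k$.
There is then a single vector $s=s_{\boldsymbol\alpha}$.
The cones of $\Delta$ containing $s$ project to a non-singular complete fan in $\Z^{2k}/\Z s$
with at most $k(M'+4)$ rays.
All cones of our pairs contain $s$.
By \eqref{circuit}, the images of $(A,B\setminus\{s\})$ are
$\binom{M'-1}{k-1}$ independent flip pairs of this fan.
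Taking $M'=M$ proves the assertion for $L=1$.
For $n=2k-1$ the lemma is asserted, and used, only with $L=1$.
\end{proof}

\begin{prop}\label{many}
Let $n\geq4$ and let $m$ be sufficiently large.
There is an integer $p\leq m/2$ such that at least $2^{\,c\,m^{e(n)}}$ distinct simplicial complexes
on the vertex set $\{1,\dots,p\}$ underlie toric manifolds of complex dimension $n$.
\end{prop}

\begin{proof}
If $n=2k-1$, take $L=1$ and $M=\lfloor m/4k\rfloor$.
The number of flip pairs in Lemma \ref{pairs} is at least $c\,m^{k-1}$.

If $n=2k$, take $L=\lfloor (m/8)^{1/k}\rfloor$ and $M=\lfloor m/4kL\rfloor$.
The number of flip pairs is at least
\begin{equation*}
c\,m\cdot\bigl(m^{1-1/k}\bigr)^{k-1}=c\,m^{k-1+1/k}.
\end{equation*}
In both cases the exponent is $e(n)$, and the number $p$ of rays is at most $m/2$ for large $m$.
Now apply Lemma \ref{flip}.
Distinct fans with the same numbered rays have distinct underlying complexes.
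\end{proof}

\section{Cohomology rings}

In this section $n\geq4$ and all cohomology has coefficients in $\F$.
We halve the degrees, and write $R(X)=\bigoplus_{i=0}^n R^i$ with $R^i=H^{2i}(X)$.

Let $X$ be a toric manifold with underlying complex $K$.
By the Danilov--Jurkiewicz theorem, $R(X)$ is the quotient of the Stanley--Reisner ring of $K$
by $n$ linear forms, whose coefficients are the coordinates of the rays.
The same holds for a quasitoric manifold, with the characteristic vectors in place of the rays \cite{DJ}.
We use the following consequences.
\begin{enumerate}
\item[(R1)] A complex with $m$ vertices gives rise to at most $2^{nm}$ rings,
for toric and for quasitoric manifolds.
\item[(R2)] $R(X)$ satisfies Poincar\'e duality,
and it is generated by the classes $x_i\in R^1$ of the invariant prime divisors.
\item[(R3)] A set $\sigma$ of $n$ vertices belongs to $K$ if and only if $\prod_{i\in\sigma}x_i\neq0$.
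\end{enumerate}
Thus $K$ can be read off from the ring once the $x_i$ are located in it.
Our aim is to locate them with little extra information.

Let $R=R(X)$ and $z\in R^1$.
Put $R_z=R/\Ann(z)$, and write $\bar y$ for the image of $y\in R$ in $R_z$.
We call $z$ {\it exceptional} if $R_z^1$ has a basis $\bar z,f$ such that $f^2=0$
and $\bar z^2,\bar zf$ are linearly independent.
The non-zero elements of $R_z^1$ are then $\bar z$, $f$ and $\bar z+f$, and one checks:
\begin{itemize}
\item[$(**)$] A product of two non-zero elements of $R_z^1$ vanishes only if both are equal to $f$.
\end{itemize}
In particular, $f$ is determined by $z$. We denote it by $f_z$.

\begin{lemma}\label{few}
$R$ has at most $2^n\dim R^1$ exceptional elements.
\end{lemma}

\begin{proof}
For exceptional $z$, the space $W_z=\{y\in R^1\mid yz=0\}$ has codimension $2$, and $z^2\neq0$.

Let $z$ and $z'$ be exceptional with $zz'\neq0$. We claim that $W_z=W_{z'}$.
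Otherwise there is $y\in W_{z'}\setminus W_z$.
The images of $y$ and $z'$ in $R_z$ are non-zero and have product zero.
By $(**)$, the image of $z'$ is $f_z$, and therefore $z\,z'^2=0$.
By symmetry, the image of $z$ in $R_{z'}$ is $f_{z'}$.
Its product with the image of $z'$ is non-zero in $R_{z'}$, which means that $z\,z'^2\neq0$.
This contradiction proves the claim.

Let $y_1,y_2$ span a complement of $W_z$ in $R^1$.
By (R2), an element $z'\in R^1$ which annihilates $W_z$ is determined by the $n$ products
$z'y_1^iy_2^{n-1-i}\in R^n\cong\F$ with $0\leq i\leq n-1$.
Hence at most $2^n$ exceptional elements $z'$ satisfy $zz'\neq0$.

Take a maximal set $z_1,\dots,z_l$ of exceptional elements with $z_iz_j=0$ for $i\neq j$.
Since $z_i^2\neq0$, they are linearly independent, so $l\leq\dim R^1$.
Every exceptional element has a non-zero product with some $z_i$, and the lemma follows.
\end{proof}

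\begin{lemma}\label{blowdown}
Let $\pi\colon X'\to X$ be the blow-up along an invariant curve $Z$,
and let $z$ be the class of the exceptional divisor.
Then $z$ is an exceptional element of $R(X')$.
The pair $(R(X'),z)$ determines the subring $\pi^*R(X)\cong R(X)$
and the linear form $\pi^*y\mapsto y\cdot Z\in\F$ on its part of degree $1$.
\end{lemma}

\begin{proof}
The exceptional divisor $E$ is a $\mathbb{P}^{n-2}$-bundle over $Z\cong\mathbb{P}^1$.
If $f$ is the class of a fiber,
then $R(E)$ is free over $\F[f]/(f^2)$ with basis $1,z|_E,\dots,(z|_E)^{n-2}$.
For $y\in R^1(X)$ we have $\pi^*y|_E=(y\cdot Z)f$.
Some invariant divisor meets $Z$ transversally in one point,
so the restriction $R(X')\to R(E)$ is surjective.
By Poincar\'e duality on $X'$ and on $E$, its kernel is $\Ann(z)$.
Thus $R(X')_z=R(E)$.
Since $n\geq4$, the element $z$ is exceptional and $f_z=f$.

We have $R^1(X')=\pi^*R^1(X)\oplus\F z$.
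So $\pi^*R^1(X)$ consists of the elements whose image in $R(X')_z$ is $0$ or $f_z$,
and these two cases correspond to $y\cdot Z=0$ and $y\cdot Z=1$.
Finally, $\pi^*$ is injective, and $\pi^*R^1(X)$ generates $\pi^*R(X)$ by (R2).
\end{proof}

\begin{prop}\label{rings}
Let $\mathcal{K}$ be a set of complexes on the vertex set $\{1,\dots,p\}$,
each of which underlies a toric manifold of complex dimension $n\geq4$.
Then for every $m\geq2p$,
\begin{equation*}
r_n(m)\geq \frac{|\mathcal{K}|}{(2^nm^{n+2})^m}.
\end{equation*}
\end{prop}

\begin{proof}
For each $K\in\mathcal{K}$, choose a toric manifold $X_0$ over $K$.
Invariant curves generate $H_2(X_0)$,
so we can choose invariant curves $Z_1,\dots,Z_{p-n}$ whose classes form a basis.
Form a tower
\begin{equation*}
X_{m-p}\to\dots\to X_1\to X_0
\end{equation*}
of blow-ups along invariant curves.
For $j\leq p-n$, the center in $X_{j-1}$ is the strict transform of $Z_j$.
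It exists because the earlier centers lie over other curves.
The remaining centers are arbitrary.
The fan of $X_{m-p}$ has $m$ rays.

Fix a graded ring $R$. We bound the number of $K\in\mathcal{K}$ with $R(X_{m-p})\cong R$.
For each such $K$, choose an isomorphism and regard all $R(X_j)$ as subrings of $R$.
Record the following data:
\begin{enumerate}
\item[(i)] the classes $z_{m-p},\dots,z_1\in R$ of the exceptional divisors;
\item[(ii)] the intersection numbers $x_i\cdot Z_j\in\F$ on $X_0$.
\end{enumerate}
By Lemma \ref{blowdown}, the classes $z_{m-p},\dots,z_{j+1}$ determine the subring $R(X_j)$,
and $z_j$ is exceptional in this subring.
So Lemma \ref{few} leaves at most $(2^nm)^m$ possibilities for (i).
An invariant curve meets only $n+1$ invariant prime divisors,
so there are at most $(m^{n+1})^m$ possibilities for (ii).

By Lemma \ref{blowdown} and the projection formula,
(i) determines the subring $R(X_0)$ and the forms $y\mapsto y\cdot Z_j$ on $R^1(X_0)$.
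These forms are a system of coordinates.
Hence (ii) determines $x_1,\dots,x_p\in R$, and these determine $K$ by (R3).
So each ring arises from at most $(2^nm^{n+2})^m$ members of $\mathcal{K}$.
\end{proof}

\section{Upper bounds}

We say that vectors $u_1,\dots,u_m\in\R^n$ are in {\it general position}
if any $n$ of them are linearly independent.
Their {\it sign pattern} is the list of the signs of the $n\times n$ minors.
We quote two results.

\begin{theorem}[Goodman--Pollack \cite{GP}, Alon \cite{Al}]\label{GP}
For fixed $n$, there are at most $m^{Cm}$ sign patterns of $m$ vectors in general position in $\R^n$,
and at most $m^{Cm}$ combinatorial types of simple $n$-polytopes with at most $m$ facets.
\end{theorem}

\begin{theorem}[Adiprasito \cite{A}]\label{GKS}
If a simplicial complex embeds piecewise linearly in $S^{2k}$,
then its number of $k$-simplices is at most $k+2$ times its number of $(k-1)$-simplices.
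\end{theorem}

Let $u_1,\dots,u_m$ be in general position.
Any $n+1$ of them satisfy a linear relation, which is unique up to scaling.
We say that two subsets $\sigma,\tau$ of $\{1,\dots,m\}$ {\it cross}
if they index the positive and the negative coefficients of such a relation.
In particular, they are then disjoint and $|\sigma|+|\tau|=n+1$.
By Cramer's rule, crossing depends only on the sign pattern.

A simplicial complex whose faces have at most $n$ elements spans a fan on the $u_i$
if and only if no two of its faces cross.
Indeed, two of its cones fail to meet in a common face exactly when there is a non-zero relation
with positive support in one and negative support in the other,
and such a relation with minimal support involves exactly $n+1$ vectors.

The rays of a complete simplicial fan can be perturbed into general position
without changing the underlying complex.
We therefore fix a sign pattern, and we count the underlying complexes of complete simplicial fans
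whose generators have this pattern. The following observation is due to Dey \cite{D}.

\begin{lemma}\label{skeleton}
Such a complex is determined by its faces with $\lceil n/2\rceil$ elements.
\end{lemma}

\begin{proof}
Suppose that $K$ and $K'$ have the same faces of this size.
Since both complexes are pure, they also have the same smaller faces.
If $\sigma\in K$ and $\tau\in K'$ crossed,
then one of them would have at most $\lceil n/2\rceil$ elements and would belong to both complexes.
This is impossible.
So $K\cup K'$ spans a fan on the generators of the fan of $K$.
As the fan of $K$ is complete, we get $K'\subset K$. By symmetry, $K=K'$.
\end{proof}

For odd $n$ we need a better bound than the number of all families of $\lceil n/2\rceil$-element sets.
We combine the crossing inequality, which goes back to \cite{ACNS},
with a branching argument in the style of \cite{KW}.

\begin{lemma}\label{crossingfree}
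Let $n=2k+1$ with $k\geq2$, and put $D=(k+2)\binom{m}{k}$.
There are at most $\exp(6D)$ families of pairwise non-crossing $(k+1)$-element subsets of $\{1,\dots,m\}$.
\end{lemma}

\begin{proof}
Two crossing sets have $2k+2$ elements in total.
So a non-crossing family generates a complex without crossing faces.
This complex spans a fan, and hence embeds piecewise linearly in $S^{2k}$.
By Theorem \ref{GKS}, a non-crossing family of $(k+1)$-element subsets of a set $W$
has at most $(k+2)\binom{|W|}{k}$ members.

Let $\mathcal{A}$ be any family of $F>2D$ sets with $k+1$ elements,
and let $G$ be the number of its crossing pairs.
Choose $W\subset\{1,\dots,m\}$ by taking each element independently with probability $\rho=2D/F$.
From the members of $\mathcal{A}$ contained in $W$, delete one set of each crossing pair.
The remaining family is non-crossing, so taking expectations gives
\begin{equation*}
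\rho^{k+1}F-\rho^{2k+2}G\leq\rho^kD.
\end{equation*}
Thus $G\geq D\rho^{-k-2}$, and some member of $\mathcal{A}$ crosses at least
\begin{equation}\label{degree}
2G/F\geq\rho^{-k-1}\geq(F/2D)^3
\end{equation}
other members.

Put $\varepsilon_i=\min\{1,(2D/i)^{3/2}\}$ and $\varphi(F)=\varepsilon_1+\dots+\varepsilon_F$.
The $\varepsilon_i$ are non-increasing, and
\begin{equation*}
\varphi(F)\leq2D+\int_{2D}^\infty(2D/x)^{3/2}\,dx=6D.
\end{equation*}
It is enough to show that any family $\mathcal{A}$ of $F$ sets with $k+1$ elements
has at most $\exp\varphi(F)$ non-crossing subfamilies.
We use induction on $F$. For $F\leq2D$ we have $\varphi(F)=F$, and the claim is clear.

Let $F>2D$ and $\varepsilon=\varepsilon_F$.
By \eqref{degree}, some $\sigma\in\mathcal{A}$ crosses at least $\varepsilon^{-2}$ other members.
A non-crossing subfamily either omits $\sigma$, or contains $\sigma$ and omits all these members.
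By the induction hypothesis, the number of such subfamilies is at most
\begin{equation*}
\exp(\varphi(F)-\varepsilon)+\exp(\varphi(F)-\varepsilon^{-1})
\leq\left(\frac{1}{1+\varepsilon}+\frac{1}{1+\varepsilon^{-1}}\right)\exp\varphi(F)
=\exp\varphi(F).\qedhere
\end{equation*}
\end{proof}

\begin{prop}\label{upper}
For $n\geq4$, we have $t_n(m)\leq2^{\,C\,m^{\lfloor n/2\rfloor}}$.
\end{prop}

\begin{proof}
Let $k=\lfloor n/2\rfloor$.
By Lemma \ref{skeleton}, each sign pattern gives at most $2^{\binom{m}{k}}$ complexes if $n$ is even.
By Lemmas \ref{skeleton} and \ref{crossingfree},
it gives at most $\exp\bigl(6(k+2)\binom{m}{k}\bigr)$ complexes if $n$ is odd.
There are at most $m^{Cm}$ sign patterns, and this factor is absorbed because $k\geq2$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{far}}

\begin{proof}[Proof of Theorem \ref{main}]
Since $e(n)>1$, a factor $m^{Cm}$ is negligible in comparison with $2^{\,c\,m^{e(n)}}$.
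So Propositions \ref{many} and \ref{rings} give the lower bound for $r_n(m)$.
Proposition \ref{upper} is the upper bound for $t_n(m)$.
The other two bounds follow from the inequality $r_n(m)\leq2^{nm}t_n(m)$, which holds by (R1).

By Theorem \ref{GP}, at most $m^{Cm}$ of the complexes are dual to simple polytopes.
Suppose that a quasitoric manifold has one of the $r_n(m)$ rings.
Then it has dimension $2n$ and second Betti number $m-n$, so its polytope has $m$ facets.
By Theorem \ref{GP} and (R1), such manifolds have at most $2^{nm}m^{Cm}$ rings in all.
Dividing by the lower bounds, we obtain the two proportions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{far}]
Fix $c_0>0$ such that $t_n(m)\geq2^{\,c_0m^{e(n)}}$ for large $m$.
It is enough to show that each property fails for at most $2^{\,c_0m^{e(n)}/2}$ complexes.

(1) A blow-up changes the underlying complex by a stellar subdivision.
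Suppose that a toric manifold over $K$ becomes quasitoric after at most $N$ blow-ups and blow-downs.
Then $K$ is obtained from the dual of a simple polytope
by at most $N$ stellar subdivisions and their inverses,
and all complexes on the way have at most $m+N$ vertices.
Each step is specified by its direction, the vertex which is added or removed,
and a set of at most $n$ other vertices.
Together with Theorem \ref{GP}, this shows that there are at most $(m+N)^{C(m+N)}$ such $K$.
If $N=\lfloor c\,m^{e(n)}/\log m\rfloor$ with $c$ small enough,
this number is at most $2^{\,c_0m^{e(n)}/2}$ for large $m$.

(2) Suppose that a toric manifold $X$ over $K$ is homotopy equivalent to a quasitoric manifold.
As in the previous proof, there are at most $m^{Cm}$ possibilities for the ring $R(X)$.
By (R3), the complex $K$ is determined by this ring
and by $m$ elements of the space $R^1(X)\cong\F^{\,m-n}$.
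So there are at most $m^{Cm}2^{m^2}$ such $K$.
For $n\geq6$ we have $e(n)\geq7/3$, and the required bound follows.
\end{proof}

\begin{remark}
The mod $2$ cohomology ring of the real part of a toric manifold $X$ is $R(X)$,
and the ring of a small cover has a presentation of the same form \cite{DJ}.
So the same count shows that, for $n\geq4$,
almost none of the mod $2$ cohomology rings of real toric manifolds belong to small covers.
\end{remark}

\begin{remark}
For even $n$, the order of $\log t_n(m)$ lies between $m^{n/2-1+2/n}$ and $m^{n/2}$,
and it remains open. For $n=4$ the range is from $m^{3/2}$ to $m^2$.
The proof of Proposition \ref{upper} does not use non-singularity,
so there may be room to improve the upper bound.
\end{remark}

\end{document}
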